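# First integrals of finite transcendence degree for foliations of arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casale related the Galois groupoid of a codimension one foliation to its Godbillon–Vey sequences and first integrals. We extend this correspondence to every codimension, with no transitivity or solvability hypothesis. In particular, if an algebraic foliation or a germ of foliation has a first integral in any differential extension of finite transcendence degree, then it has one in a Picard–Vessiot extension. For a complete system of first integrals one must also adjoin logarithms. An example in codimension three shows that a single strongly normal extension, which suffices in codimension one, is not enough.

## 1. Introduction

### Known results

For a germ of singular foliation of **codimension one**, Casale [C06, Theorems 3.2, 4.2, 6.4], building on Malgrange [Ma] and Singer [S92], proved that the following are equivalent:

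- the Galois groupoid has finite transverse rank;
- there is a meromorphic Godbillon–Vey sequence of length at most 3;
- there is a first integral in an extension of finite transcendence degree;
- there is a first integral in a strongly normal extension.

Rank at most 1, 2, 3 corresponds to first integrals of Darboux, Liouville, Riccati type. In higher codimension, [C06, §6] shows that a complete system of first integrals of finite transcendence degree makes the groupoid proper. This is much weaker than finite rank.

Later results in higher codimension assume first integrals of a special type. For elementary ones see [PS, HZ], and for Liouvillian ones [C09, C11, Z, ACPW]. Most recently, Kumbhakar, Sahu and Srinivasan [KSS] showed that a system with a *Liouvillian* first integral has one in a single Picard–Vessiot extension. On the groupoid side, *transitive* finite-dimensional groupoids and their parallelisms are studied in [C04, BC, ABC].

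### Setting

Let $X\subset\mathbb C^n$ be a connected open set. Let $K\supset\mathbb C(x_1,\dots,x_n)$ be a field of meromorphic functions on $X$, stable under the $\partial/\partial x_i$. There are two main cases:

- the *algebraic case*, where $K$ is finite over $\mathbb C(x)$;
- the case where $K$ consists of all meromorphic functions on a polydisc. This covers germs (Remark 5).

A foliation $\mathcal F$ is an involutive $K$-subspace of $\bigoplus K\,\partial/\partial x_i$, of codimension $q\ge1$. A *complete system* consists of $q$ first integrals with independent differentials.

Extensions of $K$ are differential fields of meromorphic functions on connected open subsets of $X$, which we shrink freely. Abstract differential extensions are also allowed in Theorem A(b), in the hypothesis of Theorem B, and in Theorem D.

Let $f=(f_1,\dots,f_r)$ be a maximal family of first integrals in $K$ with independent differentials. A *parameter* is a meromorphic function which is locally a function of $f$. A *parameter extension* is an extension generated over $K$ by parameters. If $r=0$, the only one is $K$.

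The foliation lifts to the bundle of transverse frames of order $m$. Let $I_m$ be the field of first integrals of this lift that are rational in the frame, with coefficients in $K$. These are the differential invariants of $\mathcal F$. Let $\rho_m$ be the codimension of the lift minus the maximal number of elements of $I_m$ with independent differentials. The **transverse rank** is
$$\rho=\sup_m\rho_m .$$
When $\rho<\infty$, the transverse vector fields preserving all invariants form a complex Lie algebra $\mathfrak g$ of dimension $\rho$ (§2).

Thus $\rho$ is the transverse rank of the groupoid defined by the differential invariants. This is Malgrange's Galois groupoid in the algebraic case ([CD], [ABC, §2.1]), and in the analytic case when Malgrange's groupoid is transitive [C04]. For $q=1$, $\rho$ is Casale's rank in all cases, by [C06, Theorem 4.2]. The proofs below do not use these comparisons.

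### Results

**Theorem A.** *For a foliation of any codimension, the following are equivalent.*

**(a)** *$\rho<\infty$.*

**(b)** *There is a complete system in an extension of finite transcendence degree of a parameter extension $K_1$.*

**(c)** *There are a finite extension $K'$ of a parameter extension $K_1$, a $d\times d$ matrix $\Theta$ of 1-forms over $K'$, and a Lie subalgebra $\mathfrak h\subset\mathfrak{gl}_d$ defined over the field of parameters in $K'$, such that*
$$d\Theta=\Theta\wedge\Theta,\qquad \mathcal F=\{w:\ df(w)=0,\ \Theta(w)\in\mathfrak h\}.$$

**(d)** *There is a complete system whose members have the form*
$$u_0+\sum_i c_i\log u_i ,$$
*where all $u_i,c_i$ lie in one Picard–Vessiot extension of a parameter extension $K_1$, and the $c_i$ are parameters algebraic over $K_1$.*

*One can take $K_1=K$ throughout in the algebraic case, and for arbitrary $K$ if $r\le1$ or $q\le2$.*

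A Godbillon–Vey sequence of length three is the case of (c) where $r=0$, $\Theta$ takes values in $\mathfrak{sl}_2$, and $\mathfrak h$ is a Borel subalgebra.

The next result holds for every $K$ and $q$, and involves no parameter extension.

**Theorem B.** *If $\mathcal F$ has a nonconstant first integral in an extension of $K$ of finite transcendence degree, then it has one in a Picard–Vessiot extension of $K$.*

So, for instance, adjoining Painlevé transcendents produces a first integral only if linear equations already produce one.

Following [C06], consider towers in which each step is either finite or adjoins a solution of
$$dy=\gamma_0+y\gamma_1+y^2\gamma_2,$$
where the $\gamma_i$ are 1-forms over the preceding field. Such a tower is of *Riccati type*. It is of *Liouville type* if always $\gamma_2=0$, and of *Darboux type* if always $\gamma_1=\gamma_2=0$.

**Theorem C.** *$\mathcal F$ has a complete system of Darboux, Liouville or Riccati type over a parameter extension if and only if $\rho<\infty$ and, respectively,*

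1. *$\mathfrak g$ is nilpotent;*
2. *$\mathfrak g$ is solvable;*
3. *every simple factor of a Levi subalgebra of $\mathfrak g$ is $\mathfrak{sl}_2$.*

Finally, the logarithms in (d) cannot be removed.

**Theorem D.** *Let $K=\mathbb C(x,u,y,w)$ and let $\mathcal F$ be spanned by*
$$v=\partial_x+\Big(\frac2{x-1}-\frac{u^2}x\Big)\partial_u+\frac1{x-2}\,\partial_y+\Big(\frac ux+\frac y{x-3}\Big)\partial_w .$$
*Then $r=0$ and $\rho<\infty$, but no strongly normal extension of $K$ contains a complete system.*

### Scope and credit

Lifting to a frame bundle to obtain a parallelism is the method of Cartan and Molino [Mo]. For $r=0$, the implication (a)⇒(c) should be regarded as known; compare [C04, BC]. The necessity of solvability in Theorem C is close to [C09, C11]. The contributions here are the full equivalence in Theorem A, including the intransitive case and the normal form (d), Theorem B, the exact criteria of Theorem C, and Theorem D.

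Two points remain open in the analytic case. I do not know whether one can take $K_1=K$ when $2\le r<q$. I also do not claim that $\rho$ is the rank of Malgrange's analytic groupoid when that groupoid is intransitive and $q\ge2$.

## 2. Differential invariants

After renumbering, write $x=(t,z)$ with $t\in\mathbb C^q$, so that $\mathcal F$ is spanned by commuting fields
$$v_k=\partial_{z_k}+\sum_i a_{ki}\partial_{t_i},\qquad a_{ki}\in K.$$
Write $L^{\mathcal F}$ for the constants of the $v_k$ in a field $L$. We use two standard facts [Ko, II.1] about extensions $L\subset L'$ of fields with these derivations.

- **(C1)** $L$ and $L'^{\mathcal F}$ are linearly disjoint over $L^{\mathcal F}$.
- **(C2)** If $C\subset L'^{\mathcal F}$ is a subfield, then $(LC)^{\mathcal F}=L^{\mathcal F}C$.

An *$m$-frame* at a regular point $x$ is the $m$-jet of a local complete system $H$ with $H(x)=0$ and $dH$ of rank $q$ at $x$. Its coordinates are $p_i^\alpha=\partial_t^\alpha H_i(x)$, for $1\le|\alpha|\le m$. They identify the fibres of the frame bundle $R_m$ with the linear algebraic group $\Gamma_m$ of invertible $m$-jets of $(\mathbb C^q,0)$. This group acts on frames by left composition.

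A *transverse field* is a local holomorphic field $\xi=\sum\xi_i\partial_{t_i}$ commuting with the $v_k$. Its restriction to a slice $z=\text{const}$ is arbitrary. The flows of $v_k$ and $\xi$ preserve $\mathcal F$, so these fields have lifts $v_k^{(m)},\xi^{(m)}$ to $R_m$ which commute with $\Gamma_m$. The $v_k^{(m)}$ span the lifted foliation. Put
$$\mathcal K_m=K(p_i^\alpha:1\le|\alpha|\le m),\qquad I_m=\mathcal K_m^{\mathcal F}.$$
At each frame $p$, the map $j^m\xi\mapsto\xi^{(m)}(p)$ is an isomorphism onto the tangent space of $\{z=\text{const}\}\subset R_m$.

Let $M$ be the space of linear differential expressions over $K$ in an arbitrary transverse field. It is a differential module with basis $(\partial_t^\alpha\xi_i)$, because the equations $[v_k,\xi]=0$ eliminate the $z$-derivatives. Let $M_m$ be its part of order at most $m$.

For $\varphi\in\mathcal K_m$, let $e(\varphi)\in\mathcal K_m\otimes_K M_m$ be the expression $\xi\mapsto\xi^{(m)}\varphi$. The $\mathcal K_m$-span of $e(I_m)$ is $\Gamma_m$-stable, and the fixed field of $\Gamma_m$ is $K$. So this span equals $\mathcal K_m\otimes N_m$ for a $K$-subspace $N_m\subset M_m$. Since $d\varphi$ vanishes on the $v_k^{(m)}$ when $\varphi\in I_m$,
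$$\rho_m=\dim_K M_m/N_m,\qquad \dim_K N_0=r .$$

**Lemma 1.** *$N_l\cap M_m=N_m$ for $l\ge m$.*

*Proof.* Put $I=I_l$. The field $KI\subset\mathcal K_l$ is finitely generated over $K$, so by (C1) $I$ is finitely generated over $I_0$. For $\varphi\in I$ and a generic constant $\gamma\in\Gamma_l$, the function $\varphi(\gamma p)$ lies in $I(\gamma)$ by (C2). Hence $\Gamma_l$ acts rationally on $I/I_0$.

Let $A=\ker(\Gamma_l\to\Gamma_m)$, so that $I^A=I_m$. By Rosenlicht's theorem [Ro], rational invariants separate general orbits. Therefore the elements of $\Omega^1_{I/I_0}$ annihilating $\operatorname{Lie}A$ are spanned by $dI_m$.

The map $e$ induces a surjection
$$\mathcal K_l\otimes_I\Omega^1_{I/I_0}\longrightarrow\mathcal K_l\otimes_K(N_l/N_0)$$
compatible with the pairing with $\operatorname{Lie}A$. An element of $\mathcal K_l\otimes M_l$ annihilates $\operatorname{Lie}A$ exactly when it has order at most $m$. The lemma follows. ∎

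**Lemma 2.** *$N=\bigcup N_m$ is a differential submodule of $M$, and $\dim_K M/N=\rho$.*

*Proof.* On $\mathcal K_\infty=\bigcup\mathcal K_m$ put
$$D_j=\partial_{t_j}+\sum p_i^{\alpha+e_j}\frac{\partial}{\partial p_i^\alpha},\qquad \nabla_i=\sum_j c_{ji}D_j,$$
where $(c_{ji})$ is the inverse of the matrix $(p_i^{e_j})$. The field $\nabla_i$ moves the base point along the $i$-th coordinate axis of the frame. This description is intrinsic, so $\nabla_i$ commutes with the lifts of the $v_k$ and of all transverse fields.

For $\varphi\in I_m$ we obtain
$$\nabla_i\varphi\in I_{m+1},\qquad \nabla_ie(\varphi)=e(\nabla_i\varphi),\qquad v_ke(\varphi)=0.$$
Hence $\mathcal K_\infty\otimes N$ is stable under the $D_j$ and the $v_k$. Its intersection with $M$ is $N$, which proves the first assertion. The second follows from Lemma 1. ∎

If $\rho<\infty$, then $M/N$ is an integrable linear system of rank $\rho$ over $K$. Its solutions on a small polydisc $U$ about a general point are the transverse fields with $\xi^{(m)}I_m=0$ for all $m$. They form the $\rho$-dimensional Lie algebra $\mathfrak g$. If $\rho_m=\rho$, an element of $\mathfrak g$ is determined by its $m$-jet at a general point.

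**Lemma 3.** *If an abstract differential extension $L$ of $K$ contains a complete system, then*
$$\rho\le q-r+\operatorname{trdeg}(L/KL^{\mathcal F}).$$

*Proof.* By Lemma 1, the differentials of $I_m$ along the fibres of $R_m$ have rank $\dim N_m-r$. Therefore
$$\rho_m=q-r+\operatorname{trdeg}(\mathcal K_m/KI_m).$$

Adjoin the indeterminates $p$ to $L$, with the same action of the $v_k$ as in $\mathcal K_m$. Put $L'=L(p)$ and $C=L'^{\mathcal F}$. In a faithful matrix representation of $\Gamma_m$ we have $v_kp=pA_k$, with $A_k$ over $K$. The derivatives of the complete system give another solution $\tilde p\in\Gamma_m(L)$ of these equations. So $p\tilde p^{-1}$ has entries in $C$, and $L'=LC$.

By (C1), $\mathcal K_m$ and $KC$ are linearly disjoint over $KI_m$. Hence
$$\operatorname{trdeg}(\mathcal K_m/KI_m)\le\operatorname{trdeg}(LC/KC)\le\operatorname{trdeg}(L/KL^{\mathcal F}).\qquad∎$$

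The next lemma is an infinitesimal counterpart of the stabilizer argument in [C06, §6]. Angle brackets denote the differential field generated.

**Lemma 4.** *Assume $\rho<\infty$. Let $s$ be a finite tuple of holomorphic first integrals and transverse fields on $U$, and let $\xi\in\mathfrak g$. There is a $K$-derivation $\delta_\xi$ from $K\langle s\rangle$ to the meromorphic functions on $U$ which commutes with the $\partial/\partial x_i$ and sends $s$ to its Lie derivative $\mathcal L_\xi s$. The same holds over any parameter extension of $K$.*

*Proof.* Let $V$ be the space of $m$-jets at $0\in\mathbb C^q$ of tuples of this kind. It is a rational $\Gamma_{m+1}$-module. The jet of $s$ in the frame $p$ is $S=p\cdot j^ms$. Its components are killed by the $v_k^{(m+1)}$, and
$$\xi^{(m+1)}S=p\cdot j^m\mathcal L_\xi s .$$

Suppose that $P\in K[V]$ and $P(j^ms)=0$. Write
$$P(p^{-1}\,\cdot\,)=\sum a_jP_j,$$
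with $P_j\in I_{m+1}[V]$ and with $a_j\in\mathcal K_{m+1}$ linearly independent over $I_{m+1}$. By (C1), each $P_j(S)$ is zero. Apply $\xi^{(m+1)}$, which kills the coefficients of $P_j$, then multiply by $a_j$ and sum. This gives
$$dP(j^ms)\cdot j^m\mathcal L_\xi s=0 .$$

So $\partial_t^\alpha s\mapsto\partial_t^\alpha\mathcal L_\xi s$ defines a $K$-derivation. It commutes with the $\partial_{t_j}$. It also commutes with the $v_k$, since $s$ and $\mathcal L_\xi s$ satisfy the same linear equations along $\mathcal F$.

By (C2), the invariants over a parameter extension are generated by the old invariants and by parameters. They are still killed by $\mathfrak g$, so the same proof applies. ∎

**Remark 5 (germs).** Lemmas 1–3 hold, with the same proofs, for the field of meromorphic germs at $0$. If the rank over that field is finite, then $M_{m+1}\subset M_m+N$ for some $m$. This inclusion and a basis of $N_m$ involve finitely many invariants, so they are defined on a small polydisc. By Lemma 2, $M=M_m+N$ there. Thus every sufficiently small representative has the same rank and the same $\mathfrak g$ as the germ, and the theorems apply to it.

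## 3. Two lemmas on Lie algebras

The first is an equivariant form of Ado's theorem, proved by the classical enveloping algebra argument.

**Lemma 6.** *Let $\mathfrak g$ be a finite-dimensional complex Lie algebra. There are a faithful representation $\lambda:\mathfrak g\to\mathfrak{gl}_d$ and a rational representation $\pi:\operatorname{Aut}(\mathfrak g)^0\to GL_d$ such that*
$$\pi(a)\lambda(\xi)\pi(a)^{-1}=\lambda(a\xi),$$
*and the largest nilpotent ideal $\mathfrak n$ acts by nilpotent matrices.*

*Proof.* Ado's theorem [Bou, §7] gives a faithful module, of dimension $l$ say, on which $\mathfrak n$ acts nilpotently. Let $J\subset U(\mathfrak g)$ be the annihilator of its composition factors. Then $\mathfrak n\subset J$, and $J^l$ kills the module. So $U(\mathfrak g)/J^l$ is a faithful finite-dimensional module on which $\mathfrak n$ acts nilpotently.

By Whitehead's lemma, every derivation of $\mathfrak g$ is the sum of an inner derivation and one vanishing on a Levi subalgebra. The latter has image in $\mathfrak n$, since derivations map the radical into $\mathfrak n$. Both kinds preserve $J$. Hence $\operatorname{Aut}(\mathfrak g)^0$ preserves $J$ and acts on $U(\mathfrak g)/J^l$ as required. ∎

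**Lemma 7.** *Let $\kappa$ be algebraically closed of characteristic zero, and let $\mathfrak h\subset\mathfrak{gl}_d(\kappa)$ be any Lie subalgebra. There are finitely many forms*
$$du_0+\sum c_i\,du_i/u_i,\qquad u_i\in\kappa(GL_d),\quad c_i\in\kappa,$$
*whose common kernel at a general point $Y$ is $\mathfrak hY$.*

*Proof.* Let $A$ be the smallest algebraic subgroup whose Lie algebra contains $\mathfrak h$. It is connected, and $\operatorname{Lie}[A,A]=[\mathfrak h,\mathfrak h]\subset\mathfrak h$ [Bor, §7]. The group $T=A/[A,A]$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$.

By Hilbert's Theorem 90, the $T$-torsor $[A,A]\backslash GL_d\to A\backslash GL_d$ is generically trivial. So there is a rational map $u:GL_d\dashrightarrow T$ with $u(aY)=\bar a\,u(Y)$ for $a\in A$.

The differentials of generators of $\kappa(A\backslash GL_d)$ have common kernel $(\operatorname{Lie}A)Y$. Add the pullbacks by $u$ of a basis of the invariant forms on $T$ that vanish on the image of $\mathfrak h$. The common kernel becomes $\mathfrak hY$. ∎

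## 4. Proof of Theorem A

The implication (d)⇒(b) is clear. Lemma 3 gives (b)⇒(a), because parameters are first integrals.

### (c)⇒(d)

Let $Y$ be an invertible local solution of $dY=\Theta Y$. Apply Lemma 7 over the algebraic closure of the field of parameters in $K'$. After a finite extension of $K'$, the $c_i$ and the coefficients of the $u_i$ are parameters in $K'$.

The conclusion of Lemma 7 holds outside the zeros of a nonzero polynomial. Since $GL_d(\mathbb C)$ is Zariski dense, we can replace $Y$ by $Y\gamma$, with $\gamma$ constant, so that this polynomial does not vanish identically at $Y$.

Consider the functions $u_0(Y)+\sum c_i\log u_i(Y)$. A vector $w\in\ker df$ kills all parameters and satisfies $dY(w)=\Theta(w)Y$. It therefore kills all these functions exactly when $\Theta(w)\in\mathfrak h$. So their differentials, together with $df$, have common kernel $\mathcal F$. Among them and the $f_j$ we can choose a complete system.

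The $K'$-span of $1$ and the entries of $Y$ is a finite-dimensional differential module over $K_1$. Its solutions on a small polydisc generate a Picard–Vessiot extension of $K_1$ containing $K'(Y)$. This proves (d).

### (a)⇒(c)

If $r=q$, take $\Theta=0$ and $K_1=K$. Assume from now on that $r<q$.

**Step 1: a parallelism.** Choose $m$ with $\rho_m=\rho$, and put $l=m+1$. Complete $f$ to a maximal family $f,\varphi_1,\dots,\varphi_s$ in $I_l$ with independent differentials. By Lemma 1, the $d\varphi_j$ are independent along the fibres of $R_l$.

Choose a general frame $p_0$, above a point $x_0$. Near $p_0$ put
$$P=\{\varphi_j=\varphi_j(p_0),\ 1\le j\le s\}.$$
As coordinates on $P$ we can take $x$ and a subset $y$ of the fibre coordinates. The remaining fibre coordinates are a nondegenerate solution of polynomial equations over $K(y)$, so they are algebraic over $K(y)$. For the same reason, the section $\sigma:U\to P$ defined by $y=y(p_0)$ is algebraic over $K$.

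Let $Q$ be the slice through $x_0$, and let $h:U\to Q$ be the projection along the leaves. Let $\bar h$ be the corresponding projection of $R_l$ to the frame bundle of $Q$. The manifold $\bar P=\bar h(P)$ has dimension $r+\rho$, and $f$ induces a submersion $\bar P\to B\subset\mathbb C^r$.

Integrate $\mathfrak g$ to a local right action of a Lie group $G$ on $Q$ and its frames. This action preserves $\bar P$ and $f$, and is locally free on $\bar P$. So, for **any** local section $\tau:B\to\bar P$ through $\bar h(p_0)$, the map
$$B\times G\to\bar P,\qquad(b,g)\mapsto\tau(b)g$$
is a local isomorphism.

The canonical form $\theta$ of $R_l$ vanishes on the lifted foliation and sends $\xi^{(l)}(p)$ to the $m$-jet of $\xi$ in the frame $p$. It has coefficients in $\mathcal K_l$, descends by $\bar h$, and is $G$-invariant. Since $\rho_m=\rho$, it is injective on the tangent spaces of the $G$-orbits.

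Compose $\theta$ with a constant linear map to obtain a $\mathbb C^\rho$-valued form $\omega$ that is bijective on these tangent spaces. Then $(df,\omega)$ is a coframe on $\bar P$. By $G$-invariance,
$$\omega=\iota(b)\,\mu+\beta,\qquad \mu=dg\,g^{-1},\qquad\beta=\tau^*\omega,\tag{1}$$
where $\iota(b):\mathfrak g\to\mathbb C^\rho$ is a linear isomorphism.

**Step 2: a Maurer–Cartan form.** Write $\bar h\sigma(x)=\tau(f(x))g(x)$. We regard functions and forms on $B$ as objects on $U$ through $f$. By (1),
$$\Omega:=dg\,g^{-1}=\iota^{-1}(\sigma^*\omega-\beta).\tag{2}$$

Let $\tau_0(b)\in Q$ be the base point of $\tau(b)$, and let $\mathfrak h_b\subset\mathfrak g$ be its isotropy algebra. We have $h(x)=\tau_0(f(x))g(x)$, and $f$ factors through $h$. Therefore
$$\mathcal F=\ker dh=\{w:\ df(w)=0,\ \Omega(w)\in\mathfrak h_f\}.\tag{3}$$

The coefficients of $\iota$, $\beta$ and $\mathfrak h_b$ are parameters, and $\sigma^*\omega$ is algebraic over $K$. With $\lambda$ from Lemma 6, the pair $\Theta=\lambda(\Omega)$, $\mathfrak h=\lambda(\mathfrak h_f)$ satisfies (c) over a parameter extension.

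**Step 3: removing the parameter extension.** Call a parameter *algebraic* if it is algebraic over $K$. Algebraic parameters are stable under the $\partial/\partial f_j$.

In each case listed in the theorem, we can choose $\tau$ so that the coefficients of $\beta$ are algebraic parameters.

- If $r=0$, then $\beta=0$.
- If $r=1$, take for $\tau$ an integral curve of the line field $\omega=0$ on $\bar P$. Again $\beta=0$.
- In the algebraic case, take an algebraic local section $\varsigma$ of $f$ through $x_0$, and put $\tau=\bar h\sigma\varsigma$. The coefficients of $\beta=\varsigma^*\sigma^*\omega$ are algebraic over $\mathbb C(f)$.

The case $q\le2$ is included, since $r<q$.

Transport the bracket of $\mathfrak g$ by $\iota(b)$ to a bracket $[\ ,\ ]_b$ on $\mathbb C^\rho$. Differentiating (1) gives
$$d\omega=d\iota\,\iota^{-1}\wedge(\omega-\beta)+\tfrac12[\omega-\beta,\omega-\beta]_b+d\beta.\tag{4}$$

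Consider the coefficients of $d\omega$ in the coframe $(df,\omega)$. Computed on $P$, they are algebraic over $K(y)$. By (4) they are functions of $f$, so they do not depend on $y$. Their minimal polynomials over $K(y)$ then have coefficients in $K$. Thus they are algebraic parameters.

The $\omega\wedge\omega$ terms now show that $[\ ,\ ]_b$ is algebraic. The mixed terms show that $d\iota\,\iota^{-1}-\operatorname{ad}_b\beta$ is algebraic. Hence so is $d\iota\,\iota^{-1}$.

The subspace $\iota(b)\mathfrak h_b$ is the image under $\omega$ of the vectors tangent to $P$ whose projection to $U$ lies in $\mathcal F$. By the same argument, it is defined over algebraic parameters.

The variety of Lie algebra isomorphisms $\mathfrak g\to(\mathbb C^\rho,[\ ,\ ]_b)$ is defined over algebraic parameters. It is nonempty, since it contains $\iota$. By the Nullstellensatz, after passing to a smaller open subset of $B$, it has a point $\iota_0$ whose entries are algebraic parameters. Put $\Phi=\iota_0^{-1}\iota$. Changing $\iota_0$ by a constant automorphism, we may assume that $\Phi$ takes values in $\operatorname{Aut}(\mathfrak g)^0$.

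The following are then all algebraic over $K$:
$$d\Phi\,\Phi^{-1}=\iota_0^{-1}(d\iota\,\iota^{-1})\iota_0-\iota_0^{-1}d\iota_0,\qquad \Phi\Omega=\iota_0^{-1}(\sigma^*\omega-\beta),\qquad \Phi\mathfrak h_f=\iota_0^{-1}\iota\,\mathfrak h_f .$$

Take $\lambda,\pi$ from Lemma 6, integrate $\lambda$ locally to $G$, and put $Y=\pi(\Phi)\lambda(g)$. Then
$$\Theta:=dY\,Y^{-1}=\pi_*(d\Phi\,\Phi^{-1})+\lambda(\Phi\Omega)$$
is algebraic over $K$ and satisfies $d\Theta=\Theta\wedge\Theta$. Its first summand vanishes on $\ker df$. By (3), condition (c) holds with $K_1=K$ and $\mathfrak h=\lambda(\Phi\mathfrak h_f)$. ∎

## 5. Proof of Theorem B

We may assume $r=0$, since otherwise $K$ contains a nonconstant first integral. Let $H\in L$ be a first integral with $dH\ne0$, where $\operatorname{trdeg}(L/K)<\infty$.

Write $dH=\sum_{i=1}^{q'}c_i\omega_i$, where the $\omega_i$ are independent 1-forms over $K$ and the $c_i\in L$ are linearly independent over $K$. The vector fields over $K$ that kill $H$ form a foliation
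$$\mathcal F'=\bigcap\ker\omega_i\supset\mathcal F$$
of codimension $q'\ge1$.

Let $H^{(j)},c_i^{(j)}$ be the copies of $H,c_i$ in the $j$-th factor of the tensor power $L^{\otimes q'}$ over $K$. The determinant $\det(c_i^{(j)})$ is the antisymmetrization of $c_1\otimes\dots\otimes c_{q'}$, so it is nonzero. In characteristic zero the tensor power is reduced and its minimal primes are differential. Choose a minimal prime not containing the determinant.

The fraction field of the quotient has finite transcendence degree over $K$. In it, the $H^{(j)}$ form a complete system for $\mathcal F'$. By Lemma 3, $\mathcal F'$ has finite rank. It also has $r=0$.

Apply Steps 1 and 2 to $\mathcal F'$. Now $B$ is a point, so $\Omega$ is algebraic over $K$ and $\mathfrak h_b=\mathfrak h$ is constant. As in (c)⇒(d), the entries of $\lambda(g)$ and $\operatorname{Ad}(g)$ lie in a Picard–Vessiot extension of $K$.

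If $\mathfrak h=0$, then $\mathcal F'=\ker\Omega$. The entries of $\lambda(g)$ are first integrals, and they are not all constant.

If $\mathfrak h\ne0$, then $\operatorname{Ad}(g(x))^{-1}\mathfrak h$ is the isotropy algebra of $h(x)$. It is constant along the leaves. It is not constant on $U$, because a nonzero field cannot vanish everywhere on $Q$. So some ratio of its Plücker coordinates is a nonconstant first integral. ∎

## 6. Proof of Theorem C

We use standard Picard–Vessiot theory [vdPS, Chapter 1 and Appendix D].

**Sufficiency.** Take $\Theta=\lambda(\Omega)$ from Step 2. The Galois group of $dY=\Theta Y$ over $K'$ lies in the algebraic hull of $\lambda(\mathfrak g)$. This hull has derived Lie algebra $\lambda([\mathfrak g,\mathfrak g])$, and it is unipotent if $\mathfrak g$ is nilpotent.

The Galois group therefore has a subnormal series whose infinite quotients are:

- $\mathbb G_a$ in case 1;
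- $\mathbb G_a$ or $\mathbb G_m$ in case 2;
- $\mathbb G_a$, $\mathbb G_m$ or $PSL_2$ in case 3.

A $\mathbb G_a$-extension adjoins a primitive, and a $\mathbb G_m$-extension adjoins the exponential of a primitive. After a finite extension trivializing its torsor, a $PSL_2$-extension lies in the solution field of an $\mathfrak{sl}_2$-system. Such a system is solved by one Riccati step followed by Liouville steps (compare [S85]).

The construction in (c)⇒(d) adds only a finite extension and logarithms to $K'(Y)$. It therefore gives a complete system of the required type.

**Necessity.** Let a tower $K_1=L_0\subset\dots\subset L_s=L$ of the given type contain a complete system $H$. By Theorem A, $\rho<\infty$.

The Kähler differentials $\Omega^1_{L/K_1}$, with universal derivation $\delta$, form a differential module through $\partial_i\delta y=\delta\partial_iy$. This module is filtered by the $L\otimes\Omega^1_{L_j/K_1}$. A transcendental step contributes a quotient of rank one, spanned by $\delta y$, with connection form $\gamma_1+2y\gamma_2$. In the Darboux case this form is zero.

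The submodule $L\otimes\Omega^1_{K_1\langle H\rangle/K_1}$ inherits such a filtration. For $\xi\in\mathfrak g$, Lemma 4 gives a solution of this submodule sending $\delta H$ to $\xi(H)$. Solving the resulting triangular system shows that $\xi(H)$ lies in a tower of the given type. So do the components of $\xi=(\partial_tH)^{-1}\xi(H)$.

Hence the Picard–Vessiot extension $E=K_1\langle\mathfrak g\rangle$ of the system $M/N$ lies in a tower of that type.

For a transcendental step, the identity $d(dy)=0$ gives the integrability conditions of the associated linear system. The step therefore lies in a Picard–Vessiot extension whose group is contained in $\mathbb G_a$, the affine group of the line, or $SL_2$, according to the type. Enlarge the steps in this way, and enlarge the finite steps to Galois extensions. By the Galois correspondence, $\operatorname{Gal}(E/K_1)$ has a subnormal series whose quotients are finite or are subquotients of these groups. Its identity component is accordingly unipotent, solvable, or has only $\mathfrak{sl}_2$ as simple Levi factors.

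Now apply Lemma 4 with $s$ a basis of $\mathfrak g$. Since $\delta_\xi\eta=[\xi,\eta]$ for $\eta\in\mathfrak g$, the derivation $\delta_\xi$ preserves $E$. It commutes with the $\partial_i$, so it belongs to $\operatorname{Lie}\operatorname{Gal}(E/K_1)$. Thus
$$\operatorname{ad}\mathfrak g\subset\operatorname{Lie}\operatorname{Gal}(E/K_1)\subset\mathfrak{gl}(\mathfrak g).$$
Case 1 follows by Engel's theorem. Cases 2 and 3 follow because $\operatorname{ad}$ has central kernel. ∎

## 7. Proof of Theorem D

**The rank is finite.** Consider the linear system
$$a'=\frac bx,\qquad b'=\frac{2a}{x-1}.\tag{5}$$
The integral curves of $v$ are
$$u=b/a,\qquad y=\log(x-2)+\text{const},\qquad w=\log a+\int\frac{y\,dx}{x-3}.$$
Their initial values on a slice $Q=\{x=x_0\}$, with $x_0\notin\{0,1,2,3\}$, form a complete system. It is obtained from a fundamental matrix of (5) by finitely many quadratures. So $\rho<\infty$ by Lemma 3.

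**Six elements of $\mathfrak g$.** The monodromies of (5) at $0$ and $1$ are nontrivial unipotent matrices. The monodromy at infinity has eigenvalues $e^{\pm2\pi i\sqrt2}\ne1$. So the two unipotents have different fixed lines, and they generate a Zariski dense subgroup of $SL_2$.

A loop with monodromy $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\epsilon\end{smallmatrix}\right)$ has holonomy germs on $Q$ of the form
$$(u,y,w)\mapsto\Big(\frac{\gamma+\epsilon u}{\alpha+\beta u},\ \ y+2\pi in_2,\ \ w+\log(\alpha+\beta u)+2\pi in_3y+c\Big).\tag{6}$$
Here $n_j$ is the winding number about $j$, and $c$ is constant.

An invariant $\varphi\in I_m$ has no pole along $x=x_0$, since $v$ is regular and transverse there. Its restriction to this slice is a rational function of frames, preserved by the maps (6).

Simple loops about $2$ and $3$ generate a Zariski dense subgroup of the Heisenberg group with Lie algebra $\langle\partial_y,y\partial_w,\partial_w\rangle$. So the restriction of $\varphi$ is invariant under this group. In particular it does not depend on $w$.

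On the remaining coordinates of the frame bundle, formula (6) with $n_2=n_3=0$ defines a rational action of $SL_2$, because the derivatives of the logarithm are rational. By density, the restriction of $\varphi$ is invariant under $SL_2$ as well. Hence $\mathfrak g$, restricted to $Q$, contains
$$\langle\partial_u,\ -2u\partial_u+\partial_w,\ -u^2\partial_u+u\partial_w\rangle\ \oplus\ \langle\partial_y,\ y\partial_w,\ \partial_w\rangle .$$
The first summand is $\mathfrak{sl}_2$. These fields act transitively, so $r=0$.

For $u_0\in\mathbb C$ put
$$S=-2(u-u_0)\partial_u+\partial_w,\qquad Z=\partial_w=[\partial_y,y\partial_w].$$
Then $S$ is semisimple in $\mathfrak{sl}_2$, $Z$ commutes with all six fields, and $S-Z$ vanishes on $\{u=u_0\}$.

**No strongly normal extension suffices.** Suppose that a strongly normal extension $L/K$ contains a complete system. We use the following facts from [Ko, Chapter VI].

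- The Galois group is an algebraic group over $\mathbb C$, acting rationally on $L$.
- Its Lie algebra consists of the $K$-derivations of $L$ commuting with the $\partial_i$, and contains an $L$-basis of $\operatorname{Der}_KL$.
- Intermediate differential fields stable under the group are strongly normal.

By the last fact we may assume $L=K\langle L^{\mathcal F}\rangle$. Let $A$ be the identity component of the Galois group.

The field $L$ is finitely generated over $\mathbb C$, hence so is $L^{\mathcal F}$. On a model of $L$, the $\partial_i$ define a foliation without nonconstant rational first integrals. A very general leaf of such a foliation is Zariski dense [Bon]. Restricting to a piece of such a leaf realizes $L$ as a field of meromorphic functions on an open set $U\subset\mathbb C^4$. Choose the slice $Q$ through a general point of $U$, and shrink $U$ around it.

Apply Lemma 4 to generators of $L^{\mathcal F}$. Express $\delta_\xi$ in an $L$-basis of $\operatorname{Der}_KL$ taken from $\operatorname{Lie}A$. Since $\delta_\xi$ commutes with the $\partial_i$, the coefficients are constant, so $\delta_\xi\in\operatorname{Lie}A$. Moreover $\delta_\xi=\xi$ on $L^{\mathcal F}$, which generates $L$ differentially over $K$. Thus $\xi\mapsto\delta_\xi$ is a Lie algebra homomorphism.

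By (C2), $A$ acts rationally on $L^{\mathcal F}$. By Weil's regularization theorem [W], $L^{\mathcal F}=\mathbb C(V)$ for a variety $V$ with a regular action of $A$. On a dense open subset of $U$ we obtain a holomorphic map $\psi$ to $V$. It is constant on leaves, has rank three, and sends $\xi$ to the vector field of $\delta_\xi$.

Choose a general point $o\in Q\cap U$ and take $u_0=u(o)$. Then
$$\delta_S-\delta_Z\ \text{ vanishes at }\psi(o),\qquad \delta_Z\ \text{ does not.}\tag{7}$$

Let $A_{\rm aff}$ be the largest connected linear subgroup of $A$. By [Ro], $A$ is the product of $A_{\rm aff}$ and its centre. So the image of $\mathfrak{sl}_2$ lies in $\operatorname{Lie}A_{\rm aff}$, and $\delta_S$ is semisimple there. Likewise $\delta_Z$ is the bracket of two elements of $\operatorname{Lie}A_{\rm aff}$ which commute with it. In a faithful representation all its positive powers have trace zero, so $\delta_Z$ is nilpotent.

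As $\delta_S$ and $\delta_Z$ commute, the nilpotent part of $\delta_S-\delta_Z$ is $-\delta_Z$. The stabilizer of $\psi(o)$ in $A_{\rm aff}$ is an algebraic group, so its Lie algebra is closed under Jordan decomposition. It contains $\delta_S-\delta_Z$, hence also $\delta_Z$. This contradicts (7). ∎
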